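\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}\newcommand{\kk}{\Bbbk}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}\newcommand{\cX}{\mathcal X}
\newcommand{\fF}{\mathfrak F}
\newcommand{\oF}{\overline F}\newcommand{\oT}{\overline T}
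\newcommand{\wF}{\widetilde F}
\DeclareMathOperator{\Num}{Num}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Res}{Res}

\title[Compact moduli of polarized Enriques surfaces]
{Compact moduli of Enriques surfaces with an arbitrary numerical polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every numerical polarization, we construct a stable pair
compactification of the moduli space of Enriques surfaces whose
normalization is toroidal. Up to finite quotients, eleven
compactifications account for all polarizations. For the half-fibers
of an isotropic sequence, we bound the semifans by explicit hyperplane
arrangements and compute them at the cusp of divisibility one. The
normalization cannot be omitted, already in degree~$2$.
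\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A general Enriques surface $Z$ has no smooth rational curves, but it
has many distinguished curves of higher genus. A primitive effective
class $f\in\Num Z$ with $f^2=0$ defines an elliptic pencil with two
half-fibers; let $R_f$ be their sum. An effective class $v$ with
$v^2=2$ is a sum $f+f'$ of two such classes and defines a double cover
of a quartic del Pezzo surface; let $R_v$ be its ramification curve.
In both cases $R_v\equiv 2v$.

Let $F_h$ be the period space of Enriques surfaces with a numerical
polarization~$h$. We say that a divisor $R=\sum_{v\in S}a_vR_v$, with
$a_v\in\bZ_{>0}$, is \emph{adapted to $h$} if it is numerically a
multiple of $h$ and the formal sum is invariant under the isometries
of $\Num Z$ fixing $h$. It is then intrinsic to $(Z,h)$. Let $\oF_h^R$
be the closure of the locus of pairs $(Z,\epsilon R)$,
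$0<\epsilon\ll1$, in the KSBA moduli space.

For $h^2=2$ and $R=R_h$, Alexeev, Engel, Garza and Schaffler
\cite{AEGS} identified the normalization of $\oF_h^R$ with an explicit
semitoroidal compactification, which is not toroidal. Our main result
treats all polarizations.

\begin{theorem}\label{thm:main}
Let $h$ be any numerical polarization.
\begin{enumerate}
\item For every $R$ adapted to $h$, the normalization of $\oF_h^R$ is
a semitoroidal compactification of $F_h$. Its semifans $\fF^S$ depend
only on $S$, and not on the $a_v$.
\item It is toroidal if $S$ contains $f$, $f'$ and $f+f'$ for some
isotropic $f,f'$ with $f\cdot f'=1$.
\item There is a canonical set $S_h$ as in (2) which supports a divisor
adapted to~$h$. As $h$ varies, the resulting toroidal compactifications
are finite quotients of at most eleven varieties, and only finitely
many of them are distinct.
\end{enumerate}
\end{theorem}

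Part (3) extends to the boundary the theorem of Gritsenko and Hulek
\cite{GH} that there are only finitely many spaces $F_h$.

We can say more when $S$ is an \emph{isotropic sequence}
$\{f_1,\dots,f_n\}$, that is, $f_i\cdot f_j=1-\delta_{ij}$ and
$2\le n\le10$. Such a set supports an adapted divisor for the
polarizations of ten of the eleven types. They include $f_1+df_2$ in
every degree $2d$, the Enriques sextic and the Fano polarization. Let
$E=U\oplus E_8$ be the Enriques lattice and $T=U\oplus E(2)$ the period
lattice. Write $\bar\beta$ for the class of $\beta\in T^*$ in
$T^*/T=E/2E$.

\begin{theorem}\label{thm:explicit}
Let $S$ be an isotropic sequence and $e\in T$ a primitive isotropic
vector.
\begin{enumerate}
\item At the $0$-cusp $e$, the semifan $\fF^S$ is refined by the fan cut
out by the hyperplanes $\beta^\perp$, where $\beta\in T^*\cap e^\perp$
has either $\beta^2=-1$, or $\beta^2=-2$ and
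$\bar\beta\in\{0,\bar f_1,\dots,\bar f_n\}$.
\item If $e$ has divisibility $1$, so that $e^\perp/e\simeq E(2)$, then
$\fF^S$ is cut out exactly by the roots of $E$ congruent modulo $2$ to a
sum of two or three distinct $f_i$.
\end{enumerate}
\end{theorem}

In (2) the isomorphism is chosen compatibly with $T^*/T=E/2E$.
Theorem~\ref{thm:exact} gives the exact answer at some further cusps.
We do not determine it at the remaining ones, nor do we compute the
fans for the sets $S_h$. Finally, one might hope to remove the
normalization from these statements, but this is impossible.

\begin{theorem}\label{thm:nonnormal}
The compactification $\oF_{\mathrm{En},2}$ of \cite{AEGS} is not
normal. Its normalization map is not injective.
\end{theorem}

We rely on the theory of recognizable divisors of Alexeev and Engel
\cite{AE}. Recognizability of ramification curves is due to Alexeev,
Engel and Han \cite{AEH}; we give an argument which covers half-fibers
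as well. The explicit semifans of \cite{AEGS}, which come from
\cite{AE2}, are an input to Theorem~\ref{thm:main}(2). Half-fibers were
used as polarizing divisors on a four-dimensional family by Schaffler
\cite{Sch}. Our comparison of invariant theory with arrangements follows
Looijenga \cite{Loo} and, for $n=2$, Sterk \cite{Ste}. We also use
essential valuations \cite{KS,NX} and critical points of monomials on
subvarieties of tori \cite{FK,Huh}.

Section~\ref{sec:setup} fixes notation and defines $S_h$.
Section~\ref{sec:recog} proves semitoroidality and independence of the
coefficients. Section~\ref{sec:models} studies the models given by two
or three pencils, and Section~\ref{sec:main} completes the proof of
Theorem~\ref{thm:main}. The last two sections prove
Theorems~\ref{thm:explicit} and~\ref{thm:nonnormal}. The ground field
is $\bC$.

\section{General setup}\label{sec:setup}

\subsection{Period domains}

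We take $E_8$ negative definite and fix a positive cone of $E$. Embed
$M=E(2)$ in the K3 lattice $L_{K3}$, write $\tilde a\in M$ for the
image of $a\in E$, and let $T=M^\perp$. The identification
$T^*/T=E/2E$ is such that $\bar\beta=\bar a$ iff
$\frac12\tilde a+\beta\in L_{K3}$.

Let $\wF=\bD/\widetilde\Gamma$ be the quotient of the period domain of
$T$ by the isometries which are trivial on $T^*/T$. This is the moduli
space of $M$-polarized K3 surfaces. By \cite{GH}, $F_h=\wF/G_h$, where
$G_h\subset O(E/2E)$ is the image of the stabilizer of~$h$. Put
\[
\Delta_d(c)=\{\beta\in T^*\mid \beta^2=-d,\ \bar\beta=c\},
\qquad \Delta_1=\textstyle\bigcup_c\Delta_1(c).
\]
A union $\Delta$ of such sets defines a Heegner divisor
$\cH(\Delta)\subset\wF$. The divisors of $\Delta_2(0)$ and $\Delta_1$
parameterize Coble surfaces and nodal Enriques surfaces. A point outside
them is an unnodal Enriques surface $Z=X/\iota$ with an isometry
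$E\simeq\Num Z$, and all classes in the positive cone are ample on it.
We write $R_v$ also for the pullback of $R_v$ to the K3 cover $X$.

\subsection{The cell of a polarization}\label{sec:cells}

The Coxeter diagram of $E$ is $T_{2,3,7}$. Wythoff's construction
\cite{Cox}, applied to the end of the long arm, tiles hyperbolic
$9$-space by ideal polytopes. The vertices are the primitive isotropic
vectors, and the edges are the pairs with $f\cdot f'=1$. The orbits of
cells of positive dimension correspond to the connected elliptic
subdiagrams containing the chosen node. There are eleven:
\[
A_1,\ \dots,\ A_7,\quad A_8\ (\text{twice}),\quad A_9,\quad D_9.
\]
A cell of type $A_{n-1}$ is a simplex whose vertices form an isotropic
sequence. A cell of type $D_9$ is a cross-polytope with $18$ vertices.

\begin{definition}
Take the cell whose cone contains $h$ in its relative interior. The set
$S_h$ consists of its vertices and the sums $f+f'$ over its edges.
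\end{definition}

The vector $h$ is a rational combination of the elements of $S_h$ with
all coefficients positive. Averaging over the finite stabilizer of $h$
and clearing denominators gives an adapted divisor. The same holds for
the set of vertices alone.

\subsection{KSBA stable pairs}\label{sec:ksba}

A stable K3 pair $(X,\epsilon R)$ consists of an slc surface with
$\omega_X\simeq\cO_X$ and an ample effective Cartier divisor containing
no lc center. Limits of K3 pairs of fixed degree have a projective
coarse moduli space; see \cite[Sec.~3]{AEH}.

Let $R=\sum a_vR_v$ be any divisor with $R^2>0$. The rational map
sending a point of $\wF$ to $(X,\epsilon R)$ is generically finite. Let
$\oF^R$ be the normalization in $\bC(\wF)$ of the closure of its image.
The pairs $(Z,\epsilon R)$ give the same variety. Indeed, the two
stable limits satisfy $Z_0=X_0/\iota$ and
$X_0=\Spec(\cO_{Z_0}\oplus\omega_{Z_0})$, and a stable pair has
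finitely many involutions.

Consider a K3 surface $X$ over $\kk((t))$, with $\kk\supset\bC$
algebraically closed, and a $2$-form $\omega$ generating the limit Hodge
bundle. We extract roots of $t$ without comment. A \emph{Calabi--Yau
model} is a normal proper model $\cX$ such that $(\cX,X_0)$ is lc and
$\omega$ generates the relative dualizing sheaf. Kulikov models and
stable models are examples. All these pairs have the same lc places.
We call the corresponding valuations $\nu$, normalized by $\nu(t)=1$,
\emph{essential}.

Let $(\cX,\cR)$ be the stable model. Since $\cR$ contains no lc center,
for $g\in\cO(X\setminus R)$ we have
\begin{equation}\label{eq:bounded}
g\in\cO(\cX\setminus\cR)\iff \nu(g)\ge0\text{ for all essential }\nu.
\end{equation}
In particular, the minimum of $\nu(g)$ over essential $\nu$ is attained
at a component of $X_0$.

\subsection{Semitoroidal compactifications}\label{sec:semitor}

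A semitoroidal compactification \cite{Loo} is determined by a semifan in
the positive cone of $\oT=e^\perp/e$ for each $0$-cusp $e$. By
\cite[Thm.~7.18]{AE}, these are exactly the normal compactifications
which dominate the Baily--Borel compactification $\oF^{\rm BB}$ and are
dominated by a toroidal one.

Near $e$, the space $\wF$ is a quotient of an open subset of a torus
with rational cocharacter space $\oT_\bQ$. Let $\lambda,\mu$ be
cocharacters with $\lambda$ in the open positive cone, and let $p$ be a
very general point of the torus. From now on $\kk=\overline{\bC(s)}$.
The \emph{test arc} $p\,t^\lambda s^\mu$ is a $\kk((t))$-point of $\wF$.
We call an object over $\kk$ \emph{constant} if it is defined over
$\bC$. The stratum of a cone is a finite quotient of the torus
whose cocharacter space is $\oT_\bQ$ modulo the span of the cone. Hence:
\begin{equation}\label{eq:test}
\parbox{0.82\textwidth}{$\lambda$ is interior to a maximal cone iff the
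limit of the test arc is constant for every $\mu$.}
\end{equation}

For $\Delta$ as above, let $\fF(\Delta)$ be the semifans cut out by the
hyperplanes $\beta^\perp$, $\beta\in\Delta\cap e^\perp$. We use two
facts from \cite[Secs.~3--7]{Loo} about the corresponding
compactification. First, the closure of $\cH(\Delta)$ contains no
boundary stratum. In particular, it misses the cusp $e$ if
$\Delta\cap e^\perp=\emptyset$. Second, the Hodge bundle is ample on the
complement $F(\Delta)$ of this closure, which is an open subset of the
projective variety of \cite[Thm.~7.4]{Loo}.

\section{Recognizable divisors}\label{sec:recog}

\subsection{Changing the divisor}

\begin{proposition}\label{prop:support}
If $\Supp R'\subset\Supp R$, then the birational maps
$\oF^R\dashrightarrow\oF^{R'}$ and $\oF^R\dashrightarrow\oF^{\rm BB}$
are morphisms.
\end{proposition}

\begin{proof}
Choose a smooth projective variety $B$ with compatible generically
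finite morphisms to the three spaces, and carrying stable families
$\pi\colon(\cX,\cR)\to B$ and $\pi'\colon(\cX',\cR')\to B$ with
$\cX=\cX'$ over a dense open set $B^\circ$. By Zariski's main theorem,
it suffices to show that a curve $C\subset B$ contracted in $\oF^R$ is
contracted in the other two spaces.

For $n\gg0$, the sheaves $\cE_n=\pi_*\cO(n\cR)$ and
$\cE'_n=\pi'_*\cO(n\cR')$ are locally free and commute with base
change. Choose $N$ with $NR\ge R'$. Viewing sections as rational
functions, we have $\cE'_n\subset\cE_{nN}$ over $B^\circ$. The right
side of \eqref{eq:bounded} does not involve the divisor. So on every
arc in $B$ with generic point in $B^\circ$, this inclusion extends to a
saturated inclusion. Therefore $\cE'_n$ is a subbundle of $\cE_{nN}$ on
all of $B$. Likewise, $\omega_{\cX/B}$ and $\omega_{\cX'/B}$ are both
pulled back from the ample Hodge bundle of $\oF^{\rm BB}$.

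Replace $C$ by a smooth finite cover over which $(\cX,\cR)$ is a
product. Then $\cE_{nN}|_C$ and the Hodge bundle are trivial. So $C$ is
contracted in $\oF^{\rm BB}$, and $\omega_{\cX'/B}$ is trivial over
$C$. By \cite[Thm.~1.11]{Fuj}, for a stable family over a curve, the
direct images of sufficiently divisible multiples of the relative log
canonical divisor are nef. Thus $\cE'_n|_C$ is nef for divisible $n$.
A nef subbundle of a trivial bundle is a fixed subspace of its fiber.
So a Veronese subalgebra of $\bigoplus\cE'_n|_C$, together with the
section defining $n\cR'$, is independent of the point of $C$. Hence
$(\cX',\cR')$ is a product over $C$.
\end{proof}

\subsection{Limits on Kulikov surfaces}

A polarizing divisor is \emph{recognizable} if its flat limit on a
Kulikov surface $X_0$ is independent of the smoothing, up to
$\operatorname{Aut}^0(X_0)$. For such a divisor, the normalized KSBA
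compactification of the moduli space of lattice-polarized K3 surfaces
is semitoroidal \cite[Thm.~1]{AE}.

By \cite[Thm.~8.11]{AE}, it suffices to check that the closure of the
divisor is flat in the local universal families of smooth surfaces and
in the $\lambda$-families. Both are families $\pi\colon\cX\to B$ of
the following kind. The spaces $\cX$ and $B$ are smooth, $K_{\cX/B}$ is
relatively trivial, and the general fiber is a general member of $\wF$.
Over a smooth divisor $B_0$ the fibers form a locally trivial family of
Kulikov surfaces, possibly smooth, and all other fibers are smooth.

\begin{proposition}\label{prop:flat}
The closure $\cR$ of $R_v$ in $\cX$ is flat over $B$.
\end{proposition}

\begin{proof}
The divisor $R_v$ is nef. It is preserved by an involution $\sigma$
such that every $\sigma$-invariant function with poles bounded by $R_v$
is a scalar. If $v^2=0$, take $\sigma=\iota$: the functions in question
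are spanned by $1,x,x^{-1}$, where $x$ is a coordinate on the base of
the pencil with $\iota^*x=-x$. If $v^2=2$, take the involution fixing
$R_v$ pointwise: invariant functions have even order along $R_v$. The
involution acts bimeromorphically on $\cX$. It is an isomorphism in
codimension one, because $K_{\cX/B}$ is relatively trivial.

Work near $b\in B_0$ and let $\cV_i$ be the components of
$\pi^{-1}(B_0)$. Let $C$ be a general disk through $b$ transverse to
$B_0$. On the Kulikov model $\cX_C$ write
\[
\cR|_{\cX_C}=R_C+\textstyle\sum n_iV_i,\qquad V_i=\cV_i|_{\cX_C},
\]
with $R_C$ horizontal. We must show that all $n_i$ vanish. The line
bundle $\cM=\cO(\cR-\sum n_i\cV_i)$ restricts to $\cO(R_C)$.

We claim that the section $1$ of $\cO(R_C)$ extends to a section $\phi$
of $\cM$. As $R_C$ is effective, horizontal and nef on the general
fiber, a sequence of flops makes it nef \cite{SB,Kol89}. Flops of
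smooth threefolds extend to their deformations, compatibly with base
change \cite[Thm.~11.10]{KM}. We regard $\cX$ as a deformation of
$\cX_C$ over $B_0$. Flops do not change sections, so for the claim we
may assume that $R_C$ is nef. It is then semiample over $C$ by log
abundance, and $R^1\pi_*\cO(K_{\cX_C}+R_C)$ is torsion free by
\cite{Kol86}. So $h^0(X_b,\cM)$ equals its generic value, and the claim
follows from Grauert's theorem.

View $\phi$ as a meromorphic function with
$\di\phi+\cR\ge\sum n_i\cV_i$. Then $\sigma^*\phi$ is a section of
$\cO(\cR)$ which also restricts to $1$ on $\cX_C$, and it vanishes along
$\sum n_i\cV_{\sigma(i)}$. Restricting to $\cX_C$ gives
$n_{\sigma(i)}\ge n_i$ for all $i$, so equality holds. Thus
$\phi+\sigma^*\phi$ is a section of $\cM$. Being invariant, it is the
pullback of a meromorphic function on $B$, which is holomorphic because
$n_i\ge0$. This function equals $2$ on $C$, so it is a unit near $b$.
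Hence $n_i=0$.
\end{proof}

\begin{corollary}\label{cor:semitoroidal}
For $R=\sum_{v\in S}a_vR_v$ with $R^2>0$, the variety $\oF^R$ is a
semitoroidal compactification of $\wF$. Its semifans $\fF^S$ depend only
on $S$, and $\fF^S$ refines $\fF^{S'}$ if $S'\subset S$.
\end{corollary}

\begin{proof}
Enlarge $S$ to span $E_\bQ$, and let $R^+$ be a divisor with this
support and distinct coefficients. Then $(X,R^+)$ determines the
$M$-polarization of $X$. Sums of flat divisors are flat, so $R^+$ is
recognizable and $\oF^{R^+}$ is semitoroidal. By
Proposition~\ref{prop:support}, $\oF^R$ lies between $\oF^{R^+}$ and
$\oF^{\rm BB}$, so it is semitoroidal. The same proposition gives the
other assertions.
\end{proof}

\section{Models given by two and three pencils}\label{sec:models}

\subsection{Equations and their invariants}

Fix an isotropic sequence $f_1,\dots,f_n$. Let $x_i$ be a coordinate on
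the base of $|\tilde f_i|$ with $\iota^*x_i=-x_i$. It is unique up to the
group $H$ generated by scalings and inversion, and
$R_{f_i}=\{x_i=0,\infty\}$. For $I=\{i,j\}$ or $\{i,j,k\}$, consider
the double covers of $(\bP^1)^2$ and the hypersurfaces in $(\bP^1)^3$
given by
\begin{equation}\label{eq:models}
\begin{aligned}
z_{ij}^2&=G_{ij}(x_i,x_j), &
\omega&=d\log x_i\wedge d\log x_j/z_{ij},\\
0&=G_{ijk}(x_i,x_j,x_k), &
\omega&=\Res\,(d\log x_i\wedge d\log x_j\wedge d\log x_k/G_{ijk}).
\end{aligned}
\end{equation}
Here $G_I=\sum c_mx^m$, where $m$ runs over the $13$ points of
$\{-2,\dots,2\}^2$ with even sum, resp.\ the $14$ points of
$\{-1,0,1\}^3$ with odd sum. These parities follow from
$\iota^*\omega=-\omega$. Let $\bA_I$ be the space of such $G_I$. Note
that $G_{ij}$ is the discriminant of $x_kG_{ijk}$ with respect to
$x_k$.

Let $\Delta_I$ be the union of the sets
$\Delta_1(\sum_{j\in J}\bar f_j)$ over $J\subset I$ with $|J|\ge2$.

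\begin{lemma}\label{lem:models}
A period point lies outside $\cH(\Delta_I)$ iff its K3 surface has a
model \eqref{eq:models} with $ADE$ singularities on which $\tilde f_i$
is the class of the pencil $x_i$, $i\in I$.
\end{lemma}

\begin{proof}
Let $r=\frac12\tilde a+\beta$ be a root of $L_{K3}$ with $\beta^2<0$.
This inequality holds whenever $r$ is orthogonal to a period point,
because $M$ has no roots. From $\frac12a^2+\beta^2=-2$ we get
$a^2\ge-2$. Since $E=\langle f_1,f_2\rangle\oplus E_8$, it follows that
\begin{equation}\label{eq:root}
r\cdot\tilde f_1<0<r\cdot\tilde f_2\implies
a=f_1-f_2\ \text{ and }\ \beta\in\Delta_{12}.
\end{equation}
So outside $\cH(\Delta_I)$ no root separates two of the $\tilde f_i$,
and they are all nef for a suitable Weyl chamber. The map $(x_1,x_2)$
then has degree $2$. By the Torelli theorem, $\iota$ extends to the
$ADE$ model polarized by $\sum_I\tilde f_i$.

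Suppose that $(x_1,x_2,x_3)$ is not birational onto its image. Then the
image has degree $(1,1,1)$, so $\tilde\rho$ is effective, where
$\rho=f_1+f_2-f_3\in E_8$. Being orthogonal to $\tilde f_1+\tilde f_2$,
it is a $(-4)$-vector in an $ADE$ lattice, hence a sum of two orthogonal
roots. Such a root has $a\in E_8$ and $a\cdot\rho=-2$. So $a=\rho$ and
$\beta\in\Delta_I$, a contradiction. Thus the image has degree
$(2,2,2)$, and it has $ADE$ singularities by adjunction.

Conversely, let $\beta\in\Delta_I$ be orthogonal to the period of a
model \eqref{eq:models}. If $\bar\beta=\bar f_1+\bar f_2$, the root
$\frac12(\tilde f_1-\tilde f_2)+\beta$ separates two nef classes, which
is impossible. If $\bar\beta=\bar\rho$, both roots
$\frac12\tilde\rho\pm\beta$ are positive on $\tilde f_3$, so
$\tilde\rho$ is effective. But $\cO(1,1,-1)$ has no sections on a
hypersurface of degree $(2,2,2)$.
\end{proof}

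\begin{proposition}\label{prop:git}
The homogeneous $H^I$-invariants of $G_I$ are regular sections of powers
of the Hodge bundle on $F(\Delta_I)$. They define a quasi-finite
morphism $F(\Delta_I)\to Q_I=\bP(\bA_I)/\!/H^I$.
\end{proposition}

\begin{proof}
The models of Lemma~\ref{lem:models} exist in families, so the
invariants are regular on $\wF\setminus\cH(\Delta_I)$. To extend them,
we show that the boundary has codimension at least $2$.

The dimension of a boundary stratum exceeds by at most one the rank of
the set of vectors of $\Delta_I$ in some negative semidefinite subspace,
taken modulo the radical. Two non-proportional vectors of this set with
the same class have integral product, so they are orthogonal. Three such
vectors would give $(-2)$-vectors $\beta_1-\beta_2$ and
$\beta_1-\beta_3$ of $T$ with odd product. This cannot happen in
$U\oplus E(2)$, where both $U$-coordinates of a $(-2)$-vector are odd.
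So each class contributes rank at most $2$. Vectors in two different
classes $\bar f_i+\bar f_j$ have product $\pm\frac12$, so their sum or
difference is a vector of $\Delta_I$ in the third such class. These
three classes therefore contribute at most $4$ together. So the
boundary has dimension at most $7$, and the invariants extend by
normality.

Next, the members of $\bA_I$ with non-$ADE$ singularities have
codimension at least~$2$. Indeed, $\bA_I$ is very ample on the quotient
of $(\bP^1)^I$ by $x\mapsto-x$, and it contains all quadratic monomials
at each fixed point. So the members of a general pencil have only
nodes.

Let $\Phi$ be a section of a power of the Hodge bundle on
$F(\Delta_I)$. A general $G\in\bA_I$ comes from finitely many points of
$\wF$, each with a $2$-form. By Lemma~\ref{lem:models}, the elementary
symmetric functions of the values of $\Phi$ at these points are locally
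bounded on the $ADE$ locus of $\bA_I$. Being homogeneous, they extend to
invariant polynomials. Thus $\Phi$ is integral over the invariants.
Since the Hodge bundle is ample on $F(\Delta_I)$, the invariants have no
common zero and the resulting morphism is quasi-finite.
\end{proof}

\subsection{Polytopes of degenerations}

Fix a test arc, and put
\[
P_I=\{u\in\bQ^I\mid \ord_tc_m+\langle m,u\rangle\ge0
\text{ for all }m\}.
\]
The limit of the arc lies in $F(\Delta_I)$. So all torus-invariant
monomials in the $c_m$ are regular at $t=0$, and the polytope $P_I$ is
nonempty by Farkas' lemma. For $u\in P_I$, let $G_I^u$ be the reduction
of $G_I(t^ux)$. It is semistable and represents the limit of the arc in
$Q_I$.

The equation $G_I(t^ux)$ defines a Gorenstein model whose relative
dualizing sheaf is generated by $\omega$. The form $\omega\wedge dt/t$
has at most a simple pole along every divisor over $t=0$. So this model
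is normal, with reduced central fiber, and it is a Calabi--Yau model.

For a valuation $\nu$ with $\nu(t)=1$, let $\bar x_i$ be the residue of
$t^{-\nu(x_i)}x_i$. We have shown:
\begin{equation}\label{eq:gauss}
\parbox{0.82\textwidth}{If $u=(\nu(x_i),\nu(x_j))\in P_{ij}$ and
$\bar x_i,\bar x_j$ are algebraically independent over $\kk$, then $\nu$
is essential, with residue field
$\kk\big(\bar x_i,\bar x_j,\sqrt{G^u_{ij}}\big)$.}
\end{equation}

\begin{lemma}\label{lem:polygon}
Every essential valuation satisfies $(\nu(x_1),\nu(x_2))\in P_{12}$.
\end{lemma}

\begin{proof}
Take a point of $P_{12}$ at minimal $\ell^1$-distance from
$(\nu(x_1),\nu(x_2))$. After changing coordinates by $H^2$, this point
is $0$ and $\nu(x_i)\ge0$. The even polynomial $g=x_1^2x_2^2G^0_{12}$
defines the branch curve $B_0\subset Y_0=(\bP^1)^2$.

The restriction of $\nu$ to the quotient of the double cover is an lc
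place. By inversion of adjunction, its center therefore cannot lie on a
line $\ell$ for which $(Y_0,\frac12B_0+\frac12\ell)$ is lc at the
generic point of the center.

Suppose that both $\nu(x_i)$ are positive, so that the center is the
origin. If $g$ has multiplicity at least $4$ there, then
$(\delta,\delta)\in P_{12}$ for small $\delta>0$, against minimality.
Otherwise the multiplicity is at most $2$. A general line $\ell$ through
the origin then makes $(Y_0,\frac12B_0+\ell)$ lc there, a contradiction.

Suppose that $\nu(x_1)>0=\nu(x_2)$, and let $\ell=\{x_1=0\}$. If $x_1^2$
divides $g$, then $(\delta,0)\in P_{12}$, against minimality. Otherwise
$g=x_1^ag'$ with $a\le1$ and $g'(0,x_2)\ne0$. The last polynomial has
degree at most $4$ and its roots are symmetric about $0$, so its nonzero
roots have multiplicity at most $2$. Hence
$(Y_0,\frac12B_0+(1-\frac a2)\ell)$ is lc along
$\ell\cap\{x_2\ne0,\infty\}$, again a contradiction.
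\end{proof}

\section{Toroidal and KSBA compactifications}\label{sec:main}

\subsection{Walls coming from two pencils}

\begin{proposition}\label{prop:pair}
If $f_1,f_2\in S$ are isotropic and $f_1\cdot f_2=1$, then $\fF^S$
refines $\fF(\Delta_{12})$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:semitoroidal} we may take $S=\{f_1,f_2\}$.
Consider a test arc with constant stable limit $(X_0,\epsilon R_0)$. By
\eqref{eq:test} and Proposition~\ref{prop:git}, it suffices to show that
its limit in $Q_{12}$ is constant.

Rescale so that $0$ is a vertex of $P_{12}$. We claim that some
component $V$ of $X_0$ has $\nu(x_1)=\nu(x_2)=0$ and independent
$\bar x_1,\bar x_2$. If not, choose a nonzero polynomial $g$ over $\kk$
which vanishes on $(\bar x_1,\bar x_2)$ for all components with
$\nu(x_1)=\nu(x_2)=0$. Choose $m$ positive on $P_{12}\setminus0$. By
Lemma~\ref{lem:polygon}, for $N\gg0$ the function $x^{Nm}g$ has positive
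valuation on every component of $X_0$. But it has valuation $0$ on the
essential valuations \eqref{eq:gauss} with $u=0$. This contradicts
\eqref{eq:bounded}.

The $\bar x_i$ are units on the complement in $V$ of $R_0$ and the double
locus. This is a constant variety, so they are constant up to scalars
in $\kk^*$. So is the limit form $\bar\omega$. Since
$G_{12}^0(\bar x_1,\bar x_2)=
(d\log\bar x_1\wedge d\log\bar x_2/\bar\omega)^2$, the limit in $Q_{12}$
is constant.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Since $R$ is adapted to $h$, the group $G_h$ acts on $\oF^R$ and
preserves its semifans. The pair $(Z,R)$ determines $h$, so the
normalization of $\oF_h^R$ is $\oF^R/G_h$. Now apply
Corollary~\ref{cor:semitoroidal}.

(2) Write $f_1,f_2$ for $f,f'$, and let $v=f_1+f_2$. The semifan $\fF^S$
refines both $\fF^{\{v\}}$ and $\fF(\Delta_{12})$. It suffices to show
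that these two together refine a fan.

Let $T_{\rm dP}=\langle\tilde f_1,\tilde f_2\rangle^\perp\supset T$. By
\cite[Secs.~3.5, 5.2, 5.3]{AEGS}, $\fF^{\{v\}}$ is the restriction to
$\oT$ of a semifan on $\oT_{\rm dP}$. The maximal cones of the latter
are the translates of $\bigcup_{w\in W_{\rm irr}}w\mathfrak C$, where
$\mathfrak C$ is a rational polyhedral Coxeter chamber and $W_{\rm irr}$
is generated by some of the simple reflections. If
$\oT_{\rm dP}=U\oplus E_8^2$, then $W_{\rm irr}$ is finite and we are
done.

Otherwise $\oT_{\rm dP}=U(2)\oplus E_8^2$ and
$T_{\rm dP}=U\oplus\oT_{\rm dP}$. The simple roots of $W_{\rm irr}$ are
four orthogonal $(-2)$-roots and two $(-4)$-roots of divisibility $2$.
Cut this semifan by the mirrors of all $(-4)$-roots $\alpha$. Each
maximal cone is now a union of $16$ chambers, so we obtain a fan.

The class of $\frac12\alpha$ is the unique class of odd square in
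$T_{\rm dP}^*/T_{\rm dP}$. Hence
$r=\frac12(\tilde f_1-\tilde f_2+\alpha)$ is a root of $L_{K3}$, with
$r\cdot\tilde f_1=-1$ and $r\cdot\tilde f_2=1$. Let $\beta$ be its
projection to $T^*$. If $\alpha^\perp$ cuts the open positive cone of
$\oT$ in a hyperplane, then that hyperplane is $\beta^\perp$ and
$\beta^2<0$. By \eqref{eq:root}, $\beta\in\Delta_{12}$. So on $\oT$ all
the new cuts are walls of $\fF(\Delta_{12})$, as required.

(3) The set $S_h$ satisfies (2) because its cell has an edge. The cells
form eleven orbits, and $O(E/2E)$ has finitely many subgroups.
\end{proof}

\section{Semifans of isotropic sequences}\label{sec:explicit}

Throughout this section $S=\{f_1,\dots,f_n\}$ is an isotropic sequence,
$U=X\setminus R$, and $(\cX,\cR)$ is the stable model over a test arc.

\subsection{Components of stable limits}

\begin{lemma}\label{lem:components}
On every component $V$ of $X_0$, two of the $\bar x_i$ are algebraically
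independent. If for every $V$ the field $\kk(V)$, together with scalar
multiples of the $\bar x_i$ and of $\bar\omega$, is defined over $\bC$,
then the stable limit is constant.
\end{lemma}

\begin{proof}
Let $A=\cO(\cX\setminus\cR)$. Let $A'\subset A$ be the integral closure
of the $\kk[[t]]$-algebra generated by the monomials $t^cx^m$ lying in
$A$. It is finitely generated, and $A'[1/t]=\cO(U)$ because
$U\to\bG_m^n$ is finite. Let $\nu$ be the valuation of a component of
the special fiber of $\Spec A'$. Its residue field is algebraic over a
field generated by monomials in the $\bar x_i$, so some
$\bar x_i,\bar x_j$ are independent. Also, $\nu(x)$ lies in the convex
hull of the corresponding vectors for the components of $X_0$. By
Lemma~\ref{lem:polygon} and \eqref{eq:gauss}, $\nu$ is essential. So
$A=A'$ by \eqref{eq:bounded}, which proves the first assertion.

It follows that the normalization $V^\circ$ of $V\setminus R_0$ is the
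spectrum of the integral closure in $\kk(V)$ of an algebra generated by
monomials in the $\bar x_i$. Under our hypothesis,
$(V^\circ,\bar\omega)$ is therefore constant. Specializing $s$, we
obtain normalized components $(V_s,D_s+\epsilon R_s)$ which all
compactify the same $V^\circ$, with $D_s$ the polar divisor of the same
form.

Fix one of them, $V_{s_0}$. The components of any $R_s$ are valuations
of log discrepancy $1$ for $(V_{s_0},D_{s_0})$, centered on $R_{s_0}$.
There the pair is plt and $K+D$ is Cartier. So these valuations form a
countable set: they are components of $R_{s_0}$, exceptional curves of
Du Val points, and those of successive blow-ups along $D_{s_0}$ over
$R_{s_0}\cap D_{s_0}$. A normal projective surface is determined by its
set of prime divisors. So only countably many pairs
$(V_s,D_s+\epsilon R_s)$ occur. There are finitely many stable pairs
with a given normalization \cite[Thm.~5.13]{Kol13}, so the limit is
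constant.
\end{proof}

Write the coefficient of $x_1^{\pm2}$ in $G_{12}$ as
$a_\pm x_2^{-2}+b_\pm+c_\pm x_2^2$, and put
\[
\theta_\pm=a_\pm c_\pm,\qquad \theta'_\pm=b_\pm^2-4a_\pm c_\pm.
\]
Both $\theta_+\theta_-$ and $\theta'_+\theta'_-$ are invariants. At a
general zero of the first, $X$ has a node fixed by $\iota$, and its
vanishing cycle lies in $T$. At a general zero of the second, a fiber of
$x_1$ splits as $r+\iota r$, with $r=\frac12\tilde f_1+\beta$. Thus, in
$\wF\setminus\cH(\Delta_{12})$,
\begin{equation}\label{eq:zeros}
\{\theta_+\theta_-=0\}\subset\cH(\Delta_2(0)),\qquad
\{\theta'_+\theta'_-=0\}\subset\cH(\Delta_2(\bar f_1)).
\end{equation}

\subsection{Cusps where the semifan is an arrangement}

The case $\xi=0$ of the next statement is
Theorem~\ref{thm:explicit}(2).

\begin{theorem}\label{thm:exact}
Let $\xi\in E/2E$ be the class of the primitive vector of $T^*$
proportional to $e$. Suppose that $\xi=0$, or that $\xi\cdot f_i$ is odd
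for all $i$. Then at the cusp $e$ one has
$\fF^S=\fF(\bigcup_I\Delta_I)$, where $I$ runs over the sets of two or
three indices.
\end{theorem}

\begin{proof}
If $\xi=0$, then $e^\perp$ contains no vector of $\Delta_2(0)$, since
$\oT\simeq E(2)$. In the other case it contains no vector of
$\Delta_2(\bar f_1)$, by parity. The boundary of $F(\Delta_{12})$ has
codimension at least $2$. So \eqref{eq:zeros} shows that
$\theta_+\theta_-$, resp.\ $\theta'_+\theta'_-$, has no zero over this
cusp. On a test arc, $\theta_+$, resp.\ $\theta'_+$, is therefore
nonzero on $G^u_{12}$ for every $u\in P_{12}$. This determines $u_1$.
By symmetry, every $P_{ij}$ is a point.

By Lemma~\ref{lem:polygon}, we can rescale so that $\nu(x_i)=0$ for all
$i$ and all essential $\nu$. Each $P_{ijk}$ projects into $P_{ij}$, so
every $P_I$ equals $\{0\}$. This means that each $G_I^0$ is stable for
the torus action.

Take the normalized closure of $X$ in $(\bP^1)^n$ over $\kk[[t]]$. Every
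component of its central fiber dominates some $(\bP^1)^2$, so it is
essential by \eqref{eq:gauss}. Thus this is a Calabi--Yau model. The
closure of $R$ is the pullback of an ample toric divisor, and it
contains no lc center because $\nu(x_i)=0$. So this is the stable model.

Suppose that the stable limit is constant. The $\bar x_i$ are units on
the connected constant scheme $X_0\setminus R_0$, so they are constant
after rescaling. Then so is $G^0_{ijk}$, up to a scalar, as it is the
equation of the image of $X_0$. By \eqref{eq:test} and
Propositions~\ref{prop:git} and~\ref{prop:pair}, $\fF^S$ refines every
$\fF(\Delta_I)$.

Conversely, let $\lambda$ lie on none of the mirrors. The limit in each
$Q_I$ is constant. By stability, $G_I^0$ is constant up to a scalar and
a rescaling of the variables, and this rescaling is unique modulo
$(\bC^*)^I$. Rescale $x_1,x_2$ to make $G^0_{12}$ constant up to a
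scalar. Since $G^0_{12}$ is a discriminant of $G^0_{12k}$, rescaling
$x_k$ alone does the same for $G^0_{12k}$, hence for $G^0_{1k}$.
Uniqueness then gives the same conclusion for all $G^0_{1jk}$, hence for
all $G^0_{jk}$, hence for all $G^0_{ijk}$.

A component of $X_0$ has function field
$\kk\big(\bar x_i,\bar x_j,\sqrt{G^0_{ij}}\big)$ for some $i,j$. On it,
$\bar x_k$ is a root of $G^0_{ijk}$ and $\bar\omega$ is given by
\eqref{eq:models}. By Lemma~\ref{lem:components} the limit is constant,
and \eqref{eq:test} completes the proof.
\end{proof}

\subsection{Critical points of monomials}

Call a subvariety of $\bG_m^l$ over $\kk$ \emph{rigid} if it equals
$s^aY$ with $a\in\bQ^l$ and $Y$ constant. We identify the cotangent
bundle of $\bG_m^l$ with $\bG_m^l\times\bA^l$ by means of the forms
$\sum m_i\,d\log y_i$.

Take a toric chart which finitely covers a neighborhood of a
$0$-dimensional stratum $o$ of a toroidal compactification of $\wF$. Let
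$\Omega$ be the complement of its toric boundary.

\begin{lemma}\label{lem:critical}
Let $X\to\Omega$ be a smooth family of K3 surfaces, and $D$ a relative
simple normal crossing divisor whose curves have positive genus. Let
$y_1,\dots,y_l$ be units on $X\setminus D$, algebraic over the moduli
space, which embed each fiber as a closed subvariety of $\bG_m^l$. Fix
$u\in\bQ^l$ and a test arc ending at $o$. Then every component of the
limit of the conormal varieties of $t^{-u}(X\setminus D)$ is the
conormal variety of a rigid subvariety. In particular, the components of
the limit of $t^{-u}(X\setminus D)$ are rigid.
\end{lemma}

\begin{proof}
Let $\cC\subset X\times\bC^l$ be the zero locus of the relative
logarithmic form $\sum m_i\,d\log y_i$. It is proper over
$\Omega\times\bC^l$, and over $X\setminus D$ it is the conormal bundle.
For $m$ outside finitely many hyperplanes, the form has nonzero residue
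along each component of $D$. There the fibers of $\cC$ are affine, so
$\cC$ is finite and flat. Its degree is the Euler characteristic
$24-\chi(D)>0$ of a fiber of $X\setminus D$.

Let $\partial$ be the invariant vector field on $\Omega$ given by $\mu$.
Contracting $\sum m_i\,d\log y_i$ with any local lift of $\partial$
tangent to $D$ gives a well-defined holomorphic function $\varphi$ on
$\cC$. Let $\Psi(w,m)$ be its characteristic polynomial. Its
coefficients are homogeneous in $m$ and, by properness, locally bounded.
So they are polynomials in $m$, holomorphic on $\Omega$. We have
$\Psi(\varphi,m)=0$ on the whole conormal bundle.

For general $m\in\bZ^l$, the roots of $\Psi$ are the functions
$\partial\log c$, where $c$ runs over the critical values of the
monomial $y^m$. These values are algebraic functions, and $\partial$ is
tangent to the toric boundary. So the roots are bounded near general
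boundary points. By normality, $\Psi$ extends holomorphically to $o$,
with value $\Psi_0\in\bC[w,m]$.

On the test arc $\partial=s\,\partial/\partial s$. So the roots of
$\Psi_0(w,m)$ are the logarithmic derivatives of the leading
coefficients $\bar c\in\kk^*$. If $s\,\partial\log\bar c/\partial s$ is
constant, it is rational. By Hilbert's irreducibility theorem,
\[
\Psi_0=\textstyle\prod_j\,(w-\langle m,a_j\rangle),\qquad a_j\in\bQ^l.
\]
Any $\kk$-point $(\bar y,\bar m)$ of the limit of the conormal varieties
lifts to a point over the Puiseux series. Hence it satisfies
\begin{equation}\label{eq:velocity}
\textstyle\sum_i\bar m_i\,\partial\log\bar y_i=\langle\bar m,a_j\rangle
\quad\text{for some }j.
\end{equation}

A component of the limit is conic and Lagrangian, so it is the conormal
variety of some $Y$. For $g$ in the ideal of $Y$ and
$\bar m=dg(\bar y)$, the left side of \eqref{eq:velocity} equals
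$-g^\partial(\bar y)$, where $g^\partial$ is obtained by differentiating
the coefficients. So it is a regular function over the smooth locus of
$Y$, and a single $j$ works on the whole component. After translating by
$s^{-a_j}$, the ideal of $Y$ is stable under $\partial$, so $Y$ is
constant. The last assertion follows by restricting to the zero section.
\end{proof}

\subsection{A dominating toroidal compactification}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(1)]
Let $\Delta=\Delta_1\cup\Delta_2(0)\cup\bigcup_i\Delta_2(\bar f_i)$. The
lattice $\oT$ is $E(2)$ or $U\oplus E_8(2)$, and it is an orthogonal
summand of $T$. So $\fF(\Delta)$ refines its Coxeter fan
\cite[Sec.~3.6]{AEGS} and is itself a fan. Let $\lambda$ be interior to
a maximal cone of $\fF(\Delta)$. By \eqref{eq:test}, we must verify the
hypothesis of Lemma~\ref{lem:components}.

\smallskip\emph{Step 1: Rigidity.}
A neighborhood of the corresponding stratum $o$ misses $\cH(\Delta)$.
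On its interior the surfaces are unnodal, so the branch curves
$G_{ij}=0$ are smooth. By \eqref{eq:zeros}, the divisors
$R_{f_i}+R_{f_j}+R_{f_i+f_j}$ have simple normal crossings. The corner
coefficients of $G_{ijk}$ divide those of $G_{ij}$, so they are nonzero
and no three of the $R_{f_i}$ meet. The normalization
$\theta_+=\theta_-$ makes each $x_i$ single-valued on a finite toric
cover. So Lemma~\ref{lem:critical} applies to $(x_i,x_j,z_{ij})$ and,
if $n\ge3$, to $(x_1,\dots,x_n)$.

Fix a component $V$ of $X_0$, and rescale by powers of $t$ so that
$\nu(x_i)=0$ on it. Let $W\subset\bG_m^n$ be the closure of its image.
It is rigid, so after rescaling by powers of $s$ it is constant. Call a
pair $(i,j)$ \emph{free} if $\bar x_i,\bar x_j$ are independent. We may
assume that $(1,2)$ is free. The reduced curve
$B_{ij}=\{G^0_{ij}=0\}\subset\bG_m^2$ is the section $z_{ij}=0$ of a
component of $z_{ij}^2=G^0_{ij}$. So it is rigid.

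The rational cocharacter space of the stabilizer of $W$ projects
isomorphically onto a subspace $\Lambda\subset\bQ^2$. It suffices to
find $a\in\Lambda$ with $s^{-a}B_{12}$ constant. Indeed, after rescaling,
$W$ and a scalar multiple of $G_{12}^0$ are then both constant, and they
determine $\kk(V)$, the $\bar x_i$ and $\bar\omega$.

For a component $C$ of $B_{12}$, let $\Lambda_C$ be the set of
$a\in\bQ^2$ with $s^{-a}C$ constant. It is an affine line if $C$ is a
coset of a subtorus, and a point otherwise. The sets $\Lambda_C$ have a
common point. Let $W^\circ\subset W$ be the open set where $W$ is smooth
and every free pair gives local coordinates. It is constant and
invariant under the stabilizer of $W$.

\smallskip\emph{Step 2: Each $\Lambda_C$ meets $\Lambda$.}
This is clear if $n=2$ or if $C$ is constant. Otherwise $C$ is dominated
by a nonconstant curve $\Gamma\subset W$, and a general point
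$y\in\Gamma$ lies in $W^\circ$.

Suppose that $\Gamma$ is not rigid. By Lemma~\ref{lem:critical}, the
limit conormal vectors at $y$ form a cone of dimension at most $n-2$. So
a general monomial map $\psi\colon\bG_m^n\to\bG_m^2$ has no critical
point on $U$ specializing to $y$. It is also finite on the limit of $U$.
Let $\cU$ be the normalized closure of $U$ in $\bG_m^n$ over
$\kk[[t]]$; we may assume that its special fiber is reduced. Take a
point $y'$ over $y$ on the component corresponding to $V$. By purity of
the branch locus, $\psi$ is \'etale on $\cU$ at $y'$. So $\cU$ is smooth
over the base at $y'$, and its special fiber is \'etale over $W$ there.
Thus both $d\log x_1\wedge d\log x_2$ and $\omega$ generate the relative
canonical sheaf at $y'$. Their ratio $z_{12}$ is a unit, which
contradicts $G^0_{12}(y)=0$.

So $\Gamma=s^b\Gamma'$ with $\Gamma'$ constant. Since $W$ is constant
and $\Gamma$ is not, the translates of $\Gamma'$ by the cocharacter $b$
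are dense in $W$. Hence $b$ stabilizes $W$, and its projection lies in
$\Lambda\cap\Lambda_C$.

\smallskip\emph{Step 3: The intersection $\bigcap\Lambda_C$ meets
$\Lambda$.}
This follows from Step 2 unless $\Lambda$ is a line and $B_{12}$ contains
cosets of two different subtori. In that case
$\bigcap\Lambda_C=\{a\}$, and these cosets meet at a singular point
$s^ay_0$ of $B_{12}$, with $y_0$ constant.

Suppose that $a\notin\Lambda$. The complement of the image of $W^\circ$
in $\bG_m^2$ consists of constant cosets in the direction $\Lambda$. So
$s^ay_0$ lifts to a point $y\in W^\circ$. For every free pair,
$G^0_{ij}/G^0_{12}$ is the square of a Jacobian on $W$, hence a unit at
$y$. So $y$ projects to a singular point of the rigid curve $B_{ij}$,
and that point is rigid. Every coordinate which is nonconstant on $W$
belongs to a free pair. Thus $y=s^by'$ with $y'$ constant and $b$
projecting to $a$. So $W$ contains a coset in the direction $b$, and its
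stabilizer moves this coset in a different direction. Then $W$ is a
coset of a two-dimensional subtorus and $\Lambda=\bQ^2$, a
contradiction.
\end{proof}

\section{The normalization in degree 2}\label{sec:nonnormal}

The cone over an elliptic curve of degree $8$ can be smoothed to
$\bP^1\times\bP^1$ in several ways, by Pinkham's construction of sweeping
out a cone \cite{Pin}. We show that two of them are compatible with the
same Enriques involution.

\begin{proof}[Proof of Theorem~\ref{thm:nonnormal}]
Let $C$ be a general elliptic curve, $\eta$ a translation of order~$2$,
and $q\colon C\to C'=C/\eta$. Choose line bundles $N_1,N_2$ of degree
$2$ on $C'$ which differ by a $2$-torsion class outside $\ker q^*$. Put
$N=N_1^2=N_2^2$, $M_i=q^*N_i$ and $\cL=q^*N$. Then $M_1\not\simeq M_2$.
For a general $g\in H^0(C',N^2)$, let
\[
X_0=\{z^2=w^2+g\}\subset
\Proj\Big(\textstyle\bigoplus_dH^0(C,\cL^d)\Big)[w,z],
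\qquad R_0=\{z=0\}.
\]
The surface $X_0$ has two simple elliptic singularities, and $R_0$
misses them. The curve $R_0$ is smooth of genus $9$, and
$\pi\colon R_0\to C$ is a double cover branched at $16$ points. Let
$\iota$ act by $\eta$ and $z\mapsto-z$. The quotient of
$(X_0,\epsilon R_0)$ is a stable pair, and its definition does not
involve a choice of $i$.

Now fix $i$, and write $M_i$ as a product of two non-isomorphic line
bundles of degree $2$. They embed $C$ as a curve
$\{Q=0\}\subset\bP^1\times\bP^1$. The translation $\eta$ preserves both
bundles and acts nontrivially on both pencils, so it is induced by
$(x_1,x_2)\mapsto(-x_1,-x_2)$. Since it has no fixed points, $Q$ is even.
The isomorphism $\cO(2,2)|_C\simeq\cL$ is equivariant, because both
linearizations are squares of linearizations of $M_i$. Lift $g$ to a
general even form $\tilde g$ of bidegree $(4,4)$. The equations
\[
z^2=w^2+\tilde g,\qquad tw=Q
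\]
define a smoothing of $(X_0,R_0,\iota)$ into Enriques K3 surfaces of
degree $4$ with their ramification curves $R_t$. We obtain two arcs in
$F_{\mathrm{En},2}$ with the same limit in $\oF_{\mathrm{En},2}$. Along
the $i$th arc, the theta characteristic $\cO(1,1)|_{R_t}$ tends to
$\pi^*M_i$.

Suppose that the two arcs have the same limit in the normalization. As
$R_0$ is smooth, the map to the moduli space of curves of genus $9$ is
regular at that point. The moduli space of curves with a theta
characteristic is finite over the latter, so by normality the map to it
is regular too. Hence an automorphism of $R_0$ takes $\pi^*M_1$ to
$\pi^*M_2$.

By the Castelnuovo--Severi inequality, the bielliptic involution of
$R_0$ is unique. So this automorphism descends to an automorphism of $C$
preserving the branch points. For general $g$, that is the identity or
$\eta$, and both preserve $M_1$. Since $\pi$ is ramified, $\pi^*$ is
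injective on line bundles. Thus $M_1\simeq M_2$, a contradiction.
\end{proof}

\end{document}
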